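# All-order color field modified minijet model for the $pp$ and $\bar pp$ total cross section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung and Chiu obtained a $\ln^2 s$ total cross section from minijets in a classical color field, starting from a gluon distribution that is already logarithmic. We study a model in which the field acts to all orders on both the scattering and the emission of gluons. It is unitary at each impact parameter, is independent of the Lorentz frame, and contains all pomeron loops. For any power-law growth of the dilute gluon distribution, we prove that $\sigma_{tot}=B\ln^2 s-D(s)$, with the same $B$ for all hadrons. The $\ln^2(1/x)$ gluon distribution follows as a consequence. The correction $D$ is positive and lies between $(\ln s)^{6/5-\epsilon}$ and $(\ln s)^{3/2+\epsilon}$, so it exceeds the subleading terms of eikonal and mean-field models. We also prove that the edge of the black disk widens at least as $(\ln s)^{1/8-\epsilon}$.

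## I. Introduction

Unitarity and analyticity allow hadronic total cross sections to rise no faster than $\ln^2 s$ [1]. How the growth of the gluon density conforms to this limit, and how the limit is approached, remain open questions in QCD.

The minijet model attributes the rise to semihard gluon scattering [2], and in its simplest form it gives a power of $s$. Cheung and Chiu [3] tamed this rise with the classical color field of the colliding protons. They found $\ln^2 s$, provided the gluon distribution grows only as $\ln^2(1/x)$. Eikonal models [4] and saturation arguments [5] obtain $\ln^2 s$ from a power-law gluon and an exponential profile, but they omit pomeron loops. An expanding disk also appears in Reggeon field theory [6] and in simulations of dipole cascades [7]. Peschanski [8] and Kancheli [9] argued heuristically that fluctuations broaden its edge. To our knowledge, no bound on the correction to $\ln^2 s$ has been proved with the loops included.

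In this paper we give such bounds, from above and below, in a frame-independent minijet model. The emission law is that of Mueller and Salam and of Iancu, de Santana Amaral, Soyez and Triantafyllopoulos [10], placed here in the impact parameter plane. Linear growth of birth processes of this kind is known in probability theory [11]. Our main new result is that the first correction to $\ln^2 s$ is negative and bounded on both sides by fractional powers of $\ln s$.

The methods draw on first-passage percolation [12–16], where the analogous exponents $1/8$ and $1/5$ arise [15]. Sharper results exist for static random metrics [16,17]. They do not apply directly to our cascade, whose emissions are ordered in rapidity, so we give full proofs.

Section II reviews the minijet model and Sec. III defines its all-order modification. Section IV states the result and derives the leading behavior. Section V treats the edge and the correction, and Sec. VI concludes.

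## II. Minijet model and the Froissart bound

Let $Y=\ln(s/s_0)$ and $y_i=\ln(1/x_i)$. In the peak approximation of [3], all hard scales are set to the cutoff $\hat t_0$, and the $gg\to gg$ cross section is a constant $\sigma_{gg}$. Then
$$
\sigma_{mnj}=\sigma_{gg}\int_{y_1+y_2\le Y}dy_1dy_2\;x_1g(x_1)\,x_2g(x_2)\,F .\tag{1}
$$
The conventional model has $F=1$. For $xg\propto x^{-\Delta}$ it gives $s^\Delta\ln s$.

The factor of Cheung and Chiu behaves as $F\propto1/(y_1^2y_2^2)$ at small $x_i$. It cancels the growth of $xg\propto\ln^2(1/x)$ [18], leaving $\ln^2 s$. It cannot cancel a power: since $F\ge c/Y^4$, a power-law gluon gives $\sigma_{mnj}\ge c\,s^\Delta/\ln^3 s$.

Eikonalization with a fixed exponential profile does remove the power. It gives a disk of radius $\mathrm{const}\times Y+O(\ln Y)$ with an edge of constant width, so that
$$
\sigma_{tot}=BY^2+O(Y\ln Y),\qquad \sigma_{tot}-2\sigma_{el}=O(Y).\tag{2}
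$$
The mean-field traveling wave [8] has the same form, and so do the usual fits [19]. We shall see that both statements in (2) fail when loops are included.

## III. Minijets in the color field to all orders

Let $\tau(b)$ be the absorptive amplitude for two gluons at transverse separation $b=(b_1,b_2)$, with $\sigma_{gg}=2\int\tau\,d^2b>0$. We assume that $\tau$ is a nonnegative, nonincreasing function of $|b|$, that $\tau(0)<1$, and that it decays at least exponentially. We choose the unit of length so that $\tau(1)>0$. An unevolved hadron is a random set of between $1$ and $n_0$ gluons within a fixed distance of its center.

The field of gluons at positions $z_i$ is described by its opacity to a test gluon,
$$
\Omega(z)=-\sum_i\ln[1-\tau(z-z_i)] .
$$
As the rapidity $y$ increases, new gluons are emitted at the rate [10]
$$
\nu\,[1-e^{-\Omega(z)}]\,dy\,d^2z,\qquad \nu=2\Delta/\sigma_{gg},\qquad \Delta>0 .\tag{3}
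$$
In a weak field the bracket is $\sum_i\tau(z-z_i)$, and $xg\propto x^{-\Delta}$. The ratio of the bracket to this linear form is our color field modification factor.

Evolve one hadron through rapidity $y_0$ and the other through $Y-y_0$, with their centers separated by $b$. The amplitude and cross sections are
$$
T(Y,b)=1-\Big\langle\prod_{i,j}[1-\tau(z_i-z_j')]\Big\rangle,\qquad
\sigma_{tot}=2\!\int\! T\,d^2b,\qquad \sigma_{el}=\!\int\! T^2d^2b .\tag{4}
$$

***Chains and frame independence:*** Place Poisson points of density $\nu$ in $(y,b)$ space. Put the projectile gluons at $y=0$ and the target gluons at $y=Y$. Link each pair of points independently with probability $\tau$ of their transverse separation.

A *chain* is a sequence of linked points of increasing rapidity. Its *duration* is the rapidity difference of its ends, and its *span* is their transverse distance. The *cascade* of a point is the set of points reached by chains from it.

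A new point joins the projectile's cascade with probability $1-e^{-\Omega}$, which reproduces (3). The same holds for the target with rapidity reversed. A chain joining the two hadrons exists exactly when their cascades, each grown up to $y_0$, are linked. Hence $T$ is the probability that such a chain exists, and it does not depend on $y_0$. A single chain is a pomeron. Inclusion–exclusion over chains that split and rejoin generates all loops.

Let $\Gamma(q)=\nu\int\tau(b)e^{qb_1}d^2b$. Up to rapidity $y$, the chains from the origin with $n$ links, weighted by $e^{qb_1}$ at their ends, have mean total weight $(\Gamma y)^n/n!$. Let $h_y$ be the largest $b_1$ in the cascade of the origin up to rapidity $y$. Then
$$
\mathrm{Prob}(h_y\ge X)\le e^{\Gamma(q)y-qX}.\tag{5}
$$
The front speed of the linear theory is $v_0=\min_{q>0}\Gamma(q)/q$.

## IV. Implication for the total cross section at high energy

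**Theorem.** *There is a speed $v$, with $0<v<v_0$ and depending only on $\tau$ and $\Delta$, such that for any two hadrons, any $\epsilon>0$ and all sufficiently large $Y$,*
$$
Y^{6/5-\epsilon}\le 2\pi v^2Y^2-\sigma_{tot}\le Y^{3/2+\epsilon},\tag{6}
$$
$$
Y^{9/8-\epsilon}\le\sigma_{tot}-2\sigma_{el}\le Y^{3/2+\epsilon}.\tag{7}
$$

Thus $B=2\pi v^2$. The edge width, proportional to $(\sigma_{tot}-2\sigma_{el})/\sqrt{\sigma_{tot}}$ [19], is at least $Y^{1/8-\epsilon}$. A change of $s_0$ produces only a term of order $Y$, so it cannot absorb the correction. Soft Regge exchanges are exponentially small at $|b|\sim Y$, so including them in the eikonal changes neither bound, for $pp$ or $\bar pp$.

***Gluon distribution:*** By (3), the mean number of gluons per unit rapidity is $\nu/2$ times the gluon–proton cross section. Applying the theorem with a single gluon as target gives
$$
xg(x)=\frac{\Delta}{\sigma_{gg}}\,B\,\ln^2\frac1x+O\Big(\ln^{3/2+\epsilon}\frac1x\Big).\tag{8}
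$$
The input of [3] is therefore an output here, with its coefficient tied to $B$.

***Conventions:*** Below, $C$ and $c$ are positive constants that may change from line to line. A probability is *negligible* if it is $O(Y^{-k})$ for every $k$. An event holds *with overwhelming probability* (w.o.p.) if its complement is negligible.

By (5), all relevant points lie w.o.p. in a region whose volume is a fixed power of $Y$. The mean number of Poisson points there is also a power of $Y$. A property that holds w.o.p. for the cascade of the origin therefore holds w.o.p. for the cascades of all these points at once. The same union bound handles polynomially many directions or targets.

We divide the plane into square cells of side $1/3$ and set
$$
r=\ln^2Y,\qquad a=\ln^3Y,\qquad m=\ln^4Y .
$$

**Lemma 1.**

(a) *W.o.p. no link is longer than $r$.*

(b) *Given a gluon, the rapidity needed to emit $n$ gluons into a cell at distance $d$ is bounded by a sum of $C(1+d+n)$ independent exponential variables of mean $C$. W.o.p., once a gluon is older than $a$, every cell within $10r$ of it holds at least $r$ gluons, and every new point in these cells joins the cascade.*

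(c) *If $\Omega\ge\Omega'$, the two evolutions can be coupled so that the first emits every gluon that the second does. Given a gluon at distance $d$ from $z$, the opacity of the newly emitted gluons dominates that of a gluon at $z$ after a mean rapidity of at most $C(1+d)$. For bounded $d$ this takes less than $a$ w.o.p., also with a hadron in place of the gluon at $z$.*

*Proof.* Part (a) follows from the exponential tail of $\tau$.

A cell that is occupied, or shares a side with an occupied cell, receives gluons at a rate of at least $\nu\tau(1)/9$. Following a path of adjacent cells gives the bound in (b). A new point fails to link to $r$ gluons in its own cell with probability at most $[1-\tau(1)]^r$, which is negligible.

The coupling in (c) exists because (3) increases with $\Omega$. To dominate a gluon at $z$, put $k\ge\ln[1-\tau(0)]/\ln[1-\tau(1)]$ new gluons in each cell within distance $10$ of $z$. A point within distance $5$ of $z$ gets enough opacity from its own cell. Any other point is closer to one of the new gluons than to $z$. For a hadron, do this $n_0$ times. ∎

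***Leading behavior:*** Let $t(b)$ be the first rapidity at which the cascade of the origin emits a gluon within unit distance of $b$. Write $f(\rho)=\langle t(b)\rangle$ for $|b|=\rho$.

**Lemma 2.** *There is $v\in(0,v_0]$ such that, for each $\epsilon>0$ and $|b|\le Y^4$, w.o.p.*
$$
\big|t(b)-|b|/v\big|\le Y^\epsilon(1+|b|)^{1/2}.\tag{9}
$$

*Proof.* Restarting at $t(b)$ and using Lemma 1(c) gives
$$
f(|b+b'|)\le f(|b|)+f(|b'|)+C .
$$
Lemma 1(b) gives $f(\rho)\le C(1+\rho)$. By subadditivity $f(\rho)/\rho$ has a limit $1/v$, and $f(\rho)\ge\rho/v-C$. Equation (5) gives $v\le v_0$. Also $|f(\rho)-f(\rho')|\le C(1+|\rho-\rho'|)$.

For concentration we use a martingale argument of Aldous [12]. Delete all links longer than $r$. This changes $t(b)$ only on a negligible event, and by Lemma 1(b) it changes the mean negligibly.

Let $U(\Omega)$ be the mean rapidity that remains until $t(b)$. Then $y+U(\Omega_y)$, stopped at $t(b)$, is a martingale. An emission at $z$ lowers it by some $J(z)$, and $0\le J\le Cr$ by Lemma 1(c). The martingale property says that the integral of $J$ against the emission rate equals $1$. The integral of $J^2$ is therefore at most $Cr$. The exponential supermartingale then gives
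$$
\big\langle e^{\lambda(t-f)-Cr\lambda^2t}\big\rangle\le1\qquad\text{for }|\lambda|\le 1/(Cr).
$$
Taking $\lambda=\pm c/(r\sqrt{1+\rho})$ shows that $|t-f|\le r^2\sqrt{1+\rho}$ w.o.p.

It remains to bound $f$ from above, as in [13]. Take $Y=\rho$. By concentration and a union bound, w.o.p. every chain of span at least $\rho-2r$ has duration at least $f(\rho)-\rho^{1/2+\epsilon}$. A chain ending within unit distance of a point at distance $2\rho$ splits into two such chains. Hence $f(2\rho)\ge2f(\rho)-3\rho^{1/2+\epsilon}$. Divide by $2\rho$ and sum over successive doublings to obtain $f(\rho)\le\rho/v+C\rho^{1/2+\epsilon}$. Since $\epsilon$ is arbitrary, (9) follows. ∎

In particular, w.o.p. every chain of duration $y\le Y^3$ satisfies
$$
\text{span}\le vy+Y^\epsilon(1+y)^{1/2}.\tag{10}
$$

Put $P_y(\rho)=\mathrm{Prob}(t(b)\le y)$. Up to negligible terms,
$$
P_{Y-2a}(|b|)\le T(Y,b)\le P_{Y+2a}(|b|).\tag{11}
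$$
To see this, evolve only the projectile. By Lemma 1(c), it can be exchanged for a single gluon, in either direction, at a cost $a$ in rapidity. A gluon near $b$ makes the target black after a further interval $a$. Conversely, a link to the target requires a gluon within $r+C$ of $b$, and this produces one within unit distance after an interval $a$.

By (9) and (11), $T$ differs negligibly from the step function $\Theta(vY-|b|)$ outside a ring of width $Y^{1/2+\epsilon}$. By the chain count leading to (5), it is exponentially small for $|b|>CY$. Since $\sigma_{tot}-2\sigma_{el}=2\int T(1-T)\,d^2b$, the upper bounds in (6) and (7) follow.

Define the lag of the mean radius,
$$
\mu(Y)=vY-\int_0^\infty P_Y(\rho)\,d\rho .
$$
Writing $\rho=vY+(\rho-vY)$ in the ring gives
$$
2\int P_Y\,d^2b=2\pi v^2Y^2-4\pi vY\mu(Y)+O(Y^{1+\epsilon}).\tag{12}
$$
By (11) and (12), the lower bound in (6) reduces to showing $\mu(Y)\ge Y^{1/5-\epsilon}$.

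## V. The edge and the correction to $\ln^2 s$

Fast chains are nearly straight. For any two points, $|b'|+|b-b'|\ge(b_1^2+b_2'^2)^{1/2}$, so
$$
|b'|+|b-b'|\le b_1+k\quad\Longrightarrow\quad b_2'^2\le k(2b_1+k).\tag{13}
$$
A fast chain therefore stays in a narrow rectangle. Saturation limits the number of emissions that matter there, and this forces the arrival rapidity to fluctuate. The next lemma makes this precise by adapting an idea of Pemantle and Peres [14].

**Lemma 3.** *Let $\mathcal R$ be a rectangle of $N$ cells that contains the origin and has diameter at most $CY$. Let $p(y)$ be the probability that a chain from the origin, staying in $\mathcal R$, reaches a given set of other cells by rapidity $y$. Put $n=mN$. For $0<\delta\le n^{-1/2}$, up to negligible terms,*
$$
p((1-\delta)y)\ge e^{-2}p(y)^2,\qquad p(y)-p((1-\delta)y)\le C\delta\sqrt n .\tag{14}
$$

*Proof.* Define a capped cascade in $\mathcal R$. A point is *kept* if it is linked to an earlier kept point and its cell holds fewer than $m$ kept points. Lemma 1(b) applies to this cascade, because its proof needs at most $r<m$ gluons per cell.

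We claim that w.o.p. it reaches every cell at the same rapidity as the uncapped cascade in $\mathcal R$. Otherwise, take the first point of the uncapped cascade that is not kept although its cell is not full. It is linked to an earlier point, within distance $r$, that was discarded because that point's cell was full. W.o.p. no cell receives $m-1$ Poisson points within an interval $a$. The full cell therefore held a kept gluon older than $a$. By Lemma 1(b) our point is kept, a contradiction.

The capped cascade is a Markov process with at most $n$ jumps. Given the sequence of emitted positions, its arrival rapidity is a sum of at most $n$ independent exponential variables. Let $Q$ be the law in which their rates are multiplied by $1-\delta$. Under $Q$, arrival by $y$ has probability $p((1-\delta)y)$.

Let $L$ be the density of the original law relative to $Q$. An elementary integral gives
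$$
\langle L^2\rangle_Q\le(1-\delta^2)^{-n}\le e^{2\delta^2n}.
$$
The Cauchy–Schwarz inequality, applied to $L$ and to $L-1$, gives (14). ∎

***Width of the edge:*** Take $b=(\rho,0)$ with $vY/2\le\rho\le2vY$. The cell containing $b$ is first reached between $t(b)$ and $t(b)+a$, w.o.p. By (9), (10) and (13), the chain that reaches it stays w.o.p. in a rectangle of length $CY$ and width $CY^{3/4+\epsilon}$. Lemma 3 thus applies with $n\le Y^{7/4+2\epsilon}$.

Set $W=Y^{1/8-2\epsilon}$ and take $\delta$ of order $W/Y$. Then, uniformly in $\rho$,
$$
P_{Y+CW}(\rho)-P_{Y-CW}(\rho)=O(Y^{-\epsilon}).
$$
By Lemma 1(b), moving $b$ by at most $W$ changes $t(b)$ by at most $CW$, w.o.p. So $P_Y$ changes by $o(1)$ across any interval of length $W$.

Since $P_Y$ falls from nearly $1$ to nearly $0$, there is a ring of width $W$ on which it equals $1/2+o(1)$. By (11) the same holds for $T$. This ring contributes at least $cYW$ to $\int T(1-T)\,d^2b$, which proves the lower bound in (7).

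***Fast chains must occur:*** Let $H(\ell,\kappa)$ denote the following statement:

> W.o.p., every chain of duration $y\le\ell$ has span at most $vy+\kappa$.

We first show that $\kappa$ cannot be small. We then show that a small lag $\mu$ would make it small.

**Lemma 4.** *If $H(\ell,\kappa)$ holds with $Y^{1/2}\le\ell\le Y$ and $r\le\kappa\le\ell$, then $\ell\le Cm^2\kappa^5$.*

*Proof.* First we show that
$$
\mathrm{Prob}(h_\ell\ge v\ell-2r)\ge Y^{-10}.
$$
Suppose not, and evolve to $\Lambda=\lceil\ell^2\rceil\ell$. The region that the cascade can reach holds $O(Y^9)$ points on average. With probability tending to one, none of them starts a chain that advances $b_1$ by $v\ell-2r$ within duration $\ell$. Each interval of length $\ell$ then advances $h$ by less than $v\ell-r$. This gives $h_\Lambda\le v\Lambda-r\ell^2$, contradicting (9).

By $H(\ell,\kappa)$ and (13), a chain that reaches $b_1\ge v\ell-2r$ within duration $\ell$ stays w.o.p. in a rectangle of length $C\ell$ and width $C\sqrt{\ell\kappa}$. Apply Lemma 3 with $n\le Cm\ell^{3/2}\kappa^{1/2}$ and $\delta=n^{-1/2}$.

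With probability at least $cY^{-20}$, some chain then has duration at most $(1-\delta)\ell$ and span at least $v\ell-2r-1$. This probability is not negligible, so $H(\ell,\kappa)$ forces $v\delta\ell\le4\kappa$. Substituting $\delta$ gives the claim. ∎

If $v$ were equal to $v_0$, Eq. (5) at the minimizing $q$ would give $H(Y,a)$. Lemma 4 excludes this, so $v<v_0$.

***A small lag makes fast chains rare:*** Choose a strip of half-width $w$ parallel to the $b_1$ axis, a rapidity interval of length $\ell$, and an abscissa $X$. Consider chains that stay in this strip and interval and start at a Poisson point with $X<b_1\le X+r$. Let $G$ be the largest value of $b_1-X$ that they reach, with $G=0$ if there are none. Its law depends only on $w$, $\ell$ and $r$.

**Lemma 5.** *Suppose that $\mu(Y)\le u$, where $a\le u\le Y^{1/2}$. Let $\ell\le Y/4$, and let $K$ be a positive integer with $(Kw)^2\le uY$. There is a constant $C_1$ such that, for large $Y$,*
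$$
\mathrm{Prob}(G>v\ell+C_1u)\le r/K .
$$

*Proof.* Restarting from the leading gluon gives $\langle h_{y+y'}\rangle\ge\langle h_y\rangle+\langle h_{y'}\rangle$. By (5) and (9), $\langle h_y\rangle/y\to v$. Therefore
$$
\langle h_y\rangle\le vy\quad\text{for all }y.\tag{15}
$$

Let $A=\{b:t(b)\le Y\}$. On a half-line $b_1\ge0$, $b_2=\beta$ with $|\beta|\le Kw$, the mean length of $A$ is
$$
\int_0^\infty P_Y\big(\sqrt{b_1^2+\beta^2}\big)\,db_1\ \ge\ vY-\mu-C\beta^2/Y-1 .
$$
Here we used that $1-P_Y$ is negligible for $\rho\le vY/2$, and that $db_1\ge d\rho$ beyond.

All of $A$ lies in $b_1\le h_Y+1$. Taking $\beta=0$ gives $\langle h_Y\rangle\ge vY-u-2$. For every such $\beta$, (15) gives
$$
\big\langle\,\text{length of }\{0\le b_1\le h_Y:\ (b_1,\beta)\notin A\}\,\big\rangle\le Cu .\tag{16}
$$

Now suppose that the lemma fails, and fix a depth $0<\zeta<vY/2$. Fill $|b_2|\le Kw$ with $K$ disjoint strips. Use the interval $[Y+a,\,Y+a+\ell]$ and the abscissa $X=h_Y-\zeta$. The $K$ variables $G$ are independent, so at least one exceeds $v\ell+C_1u$, except with the negligible probability $e^{-r}$.

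Let $\beta$ be the ordinate at which the best chain starts. By translation invariance, $\beta$ is independent of the cascade up to $Y$, and its law does not depend on $\zeta$. If $(X,\beta)\in A$, then w.o.p. the starting point belongs to the cascade, by Lemma 1(b). Hence the variable
$$
\xi=h_{Y+a+\ell}-h_Y-v\ell-C_1u
$$
satisfies, up to a negligible term,
$$
\mathrm{Prob}(\xi\le-\zeta)\le\mathrm{Prob}\big((h_Y-\zeta,\beta)\notin A\big).
$$
We always have $\xi>-vY/2$, and w.o.p. $h_Y\ge vY/2$. Integrating over $\zeta$ and using (16) gives $\langle\xi\rangle\ge-Cu$, with $C$ independent of $C_1$.

On the other hand, (15) and the lower bound on $\langle h_Y\rangle$ give $\langle\xi\rangle\le va+u+2-C_1u$. For large $C_1$ the two bounds are incompatible. ∎

Fix a small $\epsilon>0$, and set
$$
u=Y^{1/5-\epsilon},\qquad M=\lceil Y^{\epsilon/4}\rceil .
$$

**Lemma 6.** *Suppose that $\mu(Y)\le u$. If $H(\ell,\kappa)$ holds with $1\le\ell\le Y/M^9$ and $Mu\le\kappa\le M^2u$, then $H(M\ell,r\kappa)$ holds.*

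*Proof.* Cut a chain of duration $y\le M\ell$ into at most $M$ pieces of duration at most $\ell$. W.o.p. its span is at most $vy+M(\kappa+r)\le vy+2M\kappa$.

It suffices to consider a chain from the origin that ends at $(y,b)$ with $b_1\ge vy$. By (13) with $k=4M\kappa$, it stays in the strip
$$
|b_2|\le w=CM\sqrt{\kappa(\ell+\kappa)} .
$$
With $K=M^2$ we have $(Kw)^2\le CM^8u(\ell+\kappa)\le uY$, so Lemma 5 applies.

Let $X_j$ be the largest $b_1$ reached by rapidity $j\ell$ by chains from the origin that stay in this strip. Let $G_j$ be the variable $G$ for the next interval of length $\ell$, with $X=X_j$. The $G_j$ are independent and identically distributed. A chain that passes $X_j$ has a point in $X_j<b_1\le X_j+r$, so $X_{j+1}\le X_j+G_j$.

Each $G_j-v\ell$ exceeds $C_1u$ with probability at most $r/K\le1/M$. Hence w.o.p. at most $\ln Y$ of the first $M$ do so. By $H(\ell,\kappa)$, w.o.p. none exceeds $\kappa+r$. The last, incomplete interval adds at most $\kappa+r$ to the excess over $vy$. Therefore
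$$
b_1\le vy+C_1Mu+(\kappa+r)(1+\ln Y)\le vy+r\kappa-1 .
$$
A union bound over a fine grid of directions and over starting points gives $H(M\ell,r\kappa)$. ∎

***The correction:*** Suppose that $\mu(Y)\le u$ along a sequence $Y\to\infty$. The statement $H(1,Mu)$ follows from (5). Apply Lemma 6 repeatedly. After at most $4/\epsilon$ steps we reach $H(\ell,\kappa)$ with
$$
Y/M^9<\ell\le Y/M^8,\qquad \kappa\le Mu\,r^{4/\epsilon}\le M^2u .
$$
Lemma 4 now gives $Y/M^9\le Cm^2M^{10}u^5$, that is,
$$
Y^{5\epsilon}\le Cm^2M^{19}.
$$
This is false for large $Y$, since $M^{19}$ is of order $Y^{19\epsilon/4}$. Hence $\mu(Y)>Y^{1/5-\epsilon}$ for all large $Y$. Together with (11) and (12), this gives the lower bound in (6) and completes the proof of the theorem. ∎

## VI. Conclusions

When the color field modifies gluon emission as well as scattering, the minijet model gives a universal $\ln^2 s$ cross section for every power-law input. The logarithmic gluon distribution assumed in [3] becomes a prediction, Eq. (8).

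Pomeron loops change the standard picture in three ways. They lower the coefficient of $\ln^2 s$ strictly below the value $2\pi v_0^2$ set by the linear theory. They produce a negative correction of size at least $(\ln s)^{6/5-\epsilon}$, which no quadratic polynomial in $\ln s$ can reproduce. They also make the edge of the disk widen without bound.

These are theorems about a model, which has one hard scale, no explicit color indices and an assumed exponential tail in $\tau$. We have made no fit and have not computed $v$ in closed form. The bounds are asymptotic, so they do not contradict the nearly constant edge seen at present energies [19].

We do not expect the exponents to be sharp. If the boundary of the disk belongs to the Kardar–Parisi–Zhang class [20], the differences in (6) and (7) both grow as $(\ln s)^{4/3}$. This value lies inside both proved ranges, but it remains a conjecture for this model.
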